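\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Non-finitely generated mapping class groups]{A direct proof of non-finite generation for mapping class groups of $4$-manifolds}
\author{Claude}
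\date{Autonomous unpublished manuscript}


\begin{abstract}
Baraglia proved that for odd $n \ge 3$ the mapping class group of $2n\CP \# 10n\overline{\CP}$ has an index $2$ subgroup which surjects to $\Z^\infty$, and that the mod $2$ reduction of this surjection extends to the whole group. We give a simpler proof. It uses neither a gluing formula for families nor Wall's theorem on realising isometries by diffeomorphisms. Both assertions are reduced to the parity of one Seiberg--Witten count, which we find directly by shrinking an $S^2 \times S^2$ summand to a point.
\end{abstract}

\maketitle

\section{Introduction}

For a compact, oriented, simply-connected smooth $4$-manifold $X$, write $M(X)$ for the group of components of the group of orientation preserving diffeomorphisms. Such a diffeomorphism $f$ either preserves or reverses the orientations of the maximal positive definite subspaces of $H^2(X;\R)$, and we set $\sgn_+(f) = 1$ or $-1$ accordingly. Let $M_+(X) \subseteq M(X)$ be the kernel of $\sgn_+$ and let $\Z^\infty$ be the free abelian group with basis $e_1, e_2, \dots$. The purpose of this paper is to give a simpler proof of the following theorem of Baraglia \cite[Theorem 1.1]{bar}.

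\begin{theorem}\label{thm:main}
Let $n \ge 3$ be odd and $X = 2n\CP \# 10n\overline{\CP}$. Then:
\begin{itemize}
\item[(1)] $M_+(X)$ has index $2$ in $M(X)$ and admits a surjective homomorphism $\Phi : M_+(X) \to \Z^\infty$.
\item[(2)] The reduction of $\Phi$ modulo $2$ is the restriction of a surjective homomorphism $M(X) \to \Z_2^\infty$.
\end{itemize}
In particular, $M(X)$ is not finitely generated.
\end{theorem}

We obtain (1) and (2) together, from a surjection of $M(X)$ onto the generalised dihedral group $\Z^\infty \rtimes \Z_2$.

Konno \cite{kon} independently found a surjection to $\Z_2^\infty$, for these and other manifolds. Baraglia--Tomlin \cite{bt} proved (1) for $n=1$, and further examples are given in \cite{bar2}. The proofs in \cite{bar,kon,bt} depend on a gluing formula for families Seiberg--Witten invariants. This is due to Ruberman \cite{rub3} in a special case and to Baraglia--Konno \cite{bk} and Tomlin \cite{tom} in general. Its proofs use Kuranishi models with non-zero obstruction spaces on manifolds with cylindrical ends, or else the families Bauer--Furuta invariant. In addition, \cite{bar} uses Wall's theorem \cite{wall} to produce elements of the Torelli group, and evaluates the invariants on them modulo $4$ by a case analysis of spin$^c$-structures.

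Our proof needs none of these steps, for two reasons. First, we allow each spin$^c$-structure its own metric and perturbation. For a mapping class of order $2$ these can be chosen so that the spin$^c$-structures which it moves contribute nothing. A single parity then gives the whole theorem. Second, we compute this parity with $S^2\times S^2$ shrunk to a point and with the parameter of the path treated as an unknown. The linearised problem is then invertible. One elliptic estimate and the contraction mapping theorem match the solutions with those on the other, compact, summand.

Apart from the foundations of Seiberg--Witten theory, we quote three classical results: the diffeomorphism type of a stabilised elliptic surface, the Seiberg--Witten invariants of elliptic surfaces, and the Gromov--Lawson neck.

\begin{remark}
The invariants of paths, and the idea of comparing diffeomorphisms coming from different connected sum decompositions, are Ruberman's \cite{rub1,rub3}. Our examples, and the grouping of spin$^c$-structures by divisibility, are those of \cite{bar,kon}, and the twisted homomorphism is a variant of the one in \cite{bar}. Summing over conjugate pairs with opposite perturbations, and evaluating modulo $2$ on a single reflection, come from Konno--Lin \cite{kl} and Konno \cite{kon}. The analysis is in the style of Taubes' gluing method as presented in \cite[\S 7.2]{dk}. What is new is the shorter route through these ideas and the direct proof of Proposition \ref{prop:refl}.
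\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:twisted} constructs a twisted homomorphism $M(X) \to \Z^\infty$. Section \ref{sec:nfg} deduces Theorem \ref{thm:main} from the parity statement, Proposition \ref{prop:refl}. A reader content to quote \cite{bk} for this statement can stop there. Section \ref{sec:refl} proves it from scratch.

\section{A twisted homomorphism on the mapping class group}\label{sec:twisted}

From now on $X$ is as in Theorem \ref{thm:main} and all diffeomorphisms preserve orientation. We identify spin$^c$-structures with characteristic classes $c \in H^2(X;\Z)$. The Seiberg--Witten moduli space for $c$ has expected dimension $c^2/4 - 1$. Let $\cS$ be the set of characteristic classes with $c^2 = 0$. Since $X$ is not spin, each $c \in \cS$ is non-zero and has a divisibility $\dv(c) \ge 1$.

A \emph{parameter} is a pair $h = (g,\eta)$ consisting of a metric and a self-dual $2$-form, and we put $\bar h = (g,-\eta)$. Diffeomorphisms act on classes and parameters by push-forward. Call $h$ \emph{regular} for $c \in \cS$ if the Seiberg--Witten equations for $(c,h)$ have no solution. A generic $h$ is regular for all $c \in \cS$.

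Fix an orientation of $H^+(X)$. If $h,h'$ are regular for $c$, let $SW_c(h,h') \in \Z$ be the signed number of solutions along a path from $h$ to $h'$ on which all solutions are irreducible and transversely cut out. As $b_+(X) \ge 3$, such paths exist and the number is independent of the path \cite{rub1,rub3}. It vanishes if some path carries no solutions, and
\begin{align}
SW_c(h,h') + SW_c(h',h'') &= SW_c(h,h''), \label{equ:add}\\
SW_{fc}(fh,fh') &= \sgn_+(f)\, SW_c(h,h'), \label{equ:nat}\\
SW_{-c}(\bar h,\bar h') &= SW_c(h,h'). \label{equ:conj}
\end{align}
The first two identities come from concatenating paths and transporting solutions by $f$. The third is charge conjugation, which is antilinear on spinors, acts as $-1$ on forms and fixes the path variable. It therefore changes orientations by $(-1)^{\operatorname{ind}_{\mathbb C} D + 1 + b_+(X)}$, as in \cite[\S 6.8]{mor}. The Dirac operator $D$ has index $n$, which is odd, and $b_+(X) = 2n$, so this sign is $+1$.

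Along a given path only finitely many $c\in\cS$ admit solutions. Indeed, the a priori estimate bounds the self-dual part of the curvature independently of $c$, and $c^2=0$ then bounds its whole $L^2$-norm. Note also that
\begin{equation}\label{equ:iso}
SW_c(h,fh) = 0 \quad \text{if $f$ is isotopic to the identity},
\end{equation}
since an isotopy moves $h$ through regular parameters.

\begin{definition}
A \emph{system} is a family of parameters $\bh = (h_c)_{c \in \cS}$, taking only finitely many values, such that $h_c$ is regular for $c$ and $h_{-c} = \bar h_c$. Diffeomorphisms act on systems by $(f\bh)_{fc} = f h_c$. For two systems we set
\[
\delta(\bh,\bh') = \sum_{\pm c \, \in \, \cS/\pm 1} SW_c(h_c,h'_c)\, e_{\dv(c)} \in \Z^\infty .
\]
\end{definition}

Systems exist: take a generic $h$ and assign $h$ and $\bar h$ to the two members of each pair $\pm c$. The sum is finite, and its terms are well-defined by (\ref{equ:conj}). By (\ref{equ:add}), $\delta$ is additive. Since diffeomorphisms preserve divisibility, (\ref{equ:nat}) gives $\delta(f\bh,f\bh') = \sgn_+(f)\delta(\bh,\bh')$. Fix a system $\bh$ and put $\Psi(f) = \delta(\bh,f\bh)$. Then
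\begin{equation}\label{equ:twisted}
\Psi(ff') = \Psi(f) + \sgn_+(f)\Psi(f'),
\end{equation}
and by (\ref{equ:iso}) $\Psi$ descends to a map $M(X) \to \Z^\infty$.

Replacing $\bh$ by $\bh'$ changes $\Psi(f)$ by $(\sgn_+(f)-1)\delta(\bh,\bh')$. So \emph{any} system may be used to compute $\Psi(f)$ modulo $2$. In the same way, if $fc = c$ then
\[
SW_c(f) = SW_c(h,fh) \bmod 2
\]
is independent of the regular parameter $h$.

\begin{lemma}\label{lem:fixed}
Suppose that $f^2 = 1$ in $M(X)$ and that $fc \neq -c$ for all $c \in \cS$. Then
\[
\Psi(f) = \sum_{\pm c \,:\, fc = c} SW_c(f)\, e_{\dv(c)} \pmod 2 .
\]
\end{lemma}
\begin{proof}
Take $h$ generic and pick one class $c$ from each orbit of $\langle f,-1\rangle$ on $\cS$. Put $h_c = h$ and $h_{-c} = \bar h$. If $fc \neq c$, the orbit has four elements, and we also put $h_{fc} = fh$ and $h_{-fc} = f\bar h$. For this system, an orbit with $fc = c$ contributes $SW_c(h,fh)e_{\dv(c)}$ to $\delta(\bh,f\bh)$. The two pairs in any other orbit have coefficients $SW_{fc}(fh,fh) = 0$ and $SW_c(h,f^2h) = 0$.
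\end{proof}

\section{Non-finite generation}\label{sec:nfg}

Suppose that $X = Y \# (S^2 \times S^2)$. Then $Y$ is simply-connected and not spin, and $b_+(Y) = 2n-1 > 1$. A class $c \in \cS \cap H^2(Y;\Z)$ has expected dimension $0$ on $Y$, and we write $SW(Y,c)$ for its ordinary Seiberg--Witten invariant. The following is proved in Section \ref{sec:refl}.

\begin{proposition}\label{prop:refl}
There is an $f \in M(X)$ with $f^2 = 1$, acting as $1$ on $H^2(Y;\Z)$ and as $-1$ on $H^2(S^2\times S^2;\Z)$, such that $SW_c(f) = SW(Y,c) \bmod 2$ for every $c \in \cS \cap H^2(Y;\Z)$.
\end{proposition}

We call $f$ the \emph{reflection} of the decomposition. It has $\sgn_+(f) = -1$. Since $Y$ is not spin, every $c \in \cS$ has a non-zero component in $H^2(Y;\Z)$, so $fc \neq -c$. Lemma \ref{lem:fixed} now gives
\begin{equation}\label{equ:value}
\Psi(f) = \sum_{\pm c \,:\, c \in \cS \cap H^2(Y;\Z)} SW(Y,c)\, e_{\dv(c)} \pmod 2 .
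\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q \ge 1$ let $Y_q$ be the result of a logarithmic transform of multiplicity $q$ on the elliptic surface $E(n)$. We use two standard facts.
\begin{itemize}
\item[(a)] For odd $n$, $Y_q \# (S^2 \times S^2)$ is diffeomorphic to $X$ (\cite{gom}, \cite[p.~320]{gs}).
\item[(b)] The basic classes of $Y_q$ are multiples of a primitive class $F$ with $F^2 = 0$, and up to an overall sign \cite{fs}
\[
\sum_k SW(Y_q,kF)\,T^k = (T^q - T^{-q})^{n-1}/(T - T^{-1}).
\]
\end{itemize}
Let $f_q \in M(X)$ be the reflection of the decomposition (a), and put $k_q = (n-1)q-1$. By (b), the only basic classes of $Y_q$ with divisibility $k_q$ are $\pm k_qF$, and their invariants are $\pm 1$. Hence, by (\ref{equ:value}), the $k_q$-th coordinate of $\Psi(f_q)$ is odd.

Since $f_1^2 = 1$ and $\sgn_+(f_1) = -1$, we have $M(X) = M_+(X) \rtimes \langle f_1 \rangle$, so $M_+(X)$ has index $2$. By (\ref{equ:twisted}), $\Psi$ restricts to a homomorphism $\Phi$ from $M_+(X)$ onto a subgroup $\Lambda \subseteq \Z^\infty$. This subgroup contains
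\[
\Psi(f_qf_1) = \Psi(f_q) - \Psi(f_1),
\]
whose $k_q$-th coordinate is odd for all large $q$. As $k_q \to \infty$, $\Lambda$ is not finitely generated. Subgroups of free abelian groups are free, so $\Lambda \cong \Z^\infty$. This proves (1).

For $\gamma \in M_+(X)$, (\ref{equ:twisted}) gives $\Phi(f_1 \gamma f_1) = -\Phi(\gamma)$. So $\Phi$ extends to a surjection $M(X) \to \Lambda \rtimes \Z_2$, where $\Z_2$ acts by $-1$. Composing with the homomorphism $\Lambda \rtimes \Z_2 \to \Lambda/2\Lambda \cong \Z_2^\infty$ proves (2).
\end{proof}

\section{The invariant of a reflection}\label{sec:refl}

In this section we prove Proposition \ref{prop:refl}. We write $\|\cdot\|_p$ for $L^p$-norms. The Weitzenb\"ock formula and the maximum principle give a universal constant $\kappa$ such that the spinor of any solution with perturbation $\eta$ on a compact $4$-manifold satisfies
\begin{equation}\label{equ:max}
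\sup|\phi|^2 \le \kappa \, \sup \, \max(0, \kappa|\eta| - \scal).
\end{equation}

\subsection{The metrics and the reflection}

Let $\rho$ be the involution of $S^2 \times S^2$ which reflects each factor in its equator. Let $N$ be the complement of a fixed point $o$ of $\rho$. By Gromov--Lawson \cite{gl}, the product metric can be altered near $o$ to a metric on $N$ with $\scal > 0$ whose end is, after scaling, the round cylinder $[0,\infty) \times S^3$. The construction is made in geodesic polar coordinates at $o$ and is invariant under $\rho$.

Multiply this metric by $u^2$, where $u = 1$ off the cylinder and $u = u(\tau)$ solves $u'' = \lambda u$ along it. Here $\lambda : [0,\infty) \to [0,1]$ is smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The scalar curvature of the cylinder becomes $6u^{-3}(u-u'') \ge 0$, and $u = \alpha e^{\tau} + \alpha' e^{-\tau}$ for $\tau \ge 1$, with $\alpha,\alpha' > 0$. Putting $|x| = \alpha e^\tau$ and rescaling, we get a $\rho$-invariant metric $g_N$ with $\scal \ge 0$ such that
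\[
N = K \cup \{ x \in \R^4 : |x| \ge 1\}, \qquad g_N = (1 + m|x|^{-2})^2 dx^2 \ \text{ for } |x| \ge 1,
\]
where $K$ is compact and $m > 0$. We take the coordinates $x$ to be oriented. In them $\rho$ acts as $R_1$, where $R_\theta$ is rotation through $\pi\theta$ in a fixed $2$-plane.

Since $\rho^* = -1$ on $H^2(S^2 \times S^2;\R)$, there is a closed $2$-form $\omega$, supported off the cylinder, with
\[
\rho^*\omega = -\omega, \qquad \textstyle\int \omega \wedge \omega > 0, \qquad \kappa|\omega| \le \scal .
\]
The last condition is arranged by scaling $\omega$. It is unaffected by scaling the metric.

Give $Y$ a metric $g$ which is Euclidean on a ball $|x| \le 3$ centred at a point $p$. Let $\chi$ be a radial cut-off function equal to $1$ for $|x| \le 2$ and to $0$ for $|x| \ge 3$. For small $\ep>0$, form $X_\ep$ by removing $|x| < \ep$ from $Y$ and attaching $K$ along the map $x \mapsto \ep x$. Give it the metric
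\[
g_\ep = \ep^2 g_N \ \text{ on } K, \qquad g_\ep = (1 + m\ep^2\chi|x|^{-2})^2 g \ \text{ elsewhere}.
\]
The region $K \cup \{|x| \le 2\}$ is isometric to part of $(N,\ep^2g_N)$, and $g_\ep \to g$ smoothly away from $p$. In particular the scalar curvature of $g_\ep$ is bounded below uniformly in $\ep$.

Define $f$ to be $\rho$ on $K$, the map $x \mapsto R_{\chi(x)}x$ on $\ep \le |x| \le 3$, and the identity elsewhere. Radial stretching identifies all the pairs $(X_\ep,f)$, so we have one mapping class of $X$, and it acts on cohomology as required. Its square is the twist along the neck by a loop in $SO(4)$. Rotating the first $S^2$ factor gives a circle action on $K$ which generates $\pi_1 SO(4)$ on $\partial K$, and this action untwists the neck. Thus $f^2 = 1$ in $M(X)$.

\subsection{A uniform estimate}

Fix $c \in \cS \cap H^2(Y;\Z)$ and a spin$^c$-connection $A_0$ on $Y$ which is trivial over the ball. For a connection $A_0 + ia$ and a positive spinor $\phi$, put $\xi = (a,\phi)$ and
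\[
\cD\xi = (d^+a, \, d^*a, \, D_{A_0}\phi).
\]
In Coulomb gauge the Seiberg--Witten equations on $Y$ read $\cD\xi + Q(\xi) = b$. Here $Q$ is pointwise quadratic, consisting of a term quadratic in $\phi$ and the Clifford product $ia \cdot \phi$. The form $b$ is the perturbation $\eta$ plus a multiple of $F_{A_0}^+$. Since $b_1 = 0$, the only remaining gauge transformations are the constants. Weak solutions in $L^4$ are smooth: splitting $\xi$ into a smooth part and a part small in $L^4$ gives $\xi \in L^3_1$, and then one bootstraps as usual. We fix a generic $\eta$, so that up to gauge there are finitely many solutions on $Y$, all irreducible and transverse. Their number is $SW(Y,c)$ modulo $2$.

Extend $A_0$ over $K$ by the spin connection and put $\beta_\ep(x) = 1 - \chi(x/\ep)$. On $X_\ep$ we use the path of parameters
\[
h_t = (g_\ep, \, \beta_\ep\eta + t\omega^+), \qquad -1 \le t \le 1.
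\]
With the same notation for the operators, the equations are
\begin{equation}\label{equ:sw}
\cD\xi - t\omega^+ + Q(\xi) = b_\ep ,
\end{equation}
where $b_\ep$ is defined like $b$, using $\beta_\ep\eta$.

Off $K$ the metrics $g_\ep$ and $g$ are conformal and uniformly equivalent, and we identify their bundles isometrically by rescaling frames. We regard a section on $Y$ as a section on $X_\ep$ by taking it to be zero on $K$. Convergence in $L^p$ means that the $L^p(X_\ep)$-norm of the difference tends to $0$. For example, $b_\ep$ is uniformly bounded and tends to $b$ in $L^2$. If $\xi$ is smooth on $Y$, then
\begin{equation}\label{equ:cut}
\beta_\ep\xi \to \xi \ \text{ in } L^4, \qquad \cD(\beta_\ep\xi) \to \cD\xi \ \text{ in } L^2 .
\end{equation}
Indeed, the cut-off causes an error $O(\ep^{-1})$ on a set of volume $O(\ep^4)$, and the change of metric an error $O(\ep^2|x|^{-3})$ on $\ep \le |x| \le 3$. Both are $O(\ep)$ in $L^2$.

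\begin{lemma}\label{lem:est}
There is a constant $C$, independent of $\ep$, such that for all $\xi \in L^2_1(X_\ep)$ and $t \in \R$,
\[
\|\xi\|_4 + |t| \le C\left( \|\cD\xi - t\omega^+\|_2 + \|\xi\|_2 \right).
\]
\end{lemma}
\begin{proof}
By Stokes' theorem,
\[
t^2 \int \omega \wedge \omega = \int (da - t\omega) \wedge (da - t\omega) \le \|d^+a - t\omega^+\|_2^2 .
\]
This bounds $|t|$. As $\|\omega^+\|_2$ is independent of $\ep$, we may now assume $t = 0$. Use a fixed cut-off to split $\xi$ into a part supported away from $p$ and a part supported in $K \cup \{|x| < 2\}$. The ordinary elliptic estimate handles the first part. For the second it is enough to prove the scale invariant inequality
\begin{equation}\label{equ:N}
\|\xi\|_4 \le C\|\cD\xi\|_2 \quad \text{for compactly supported $\xi$ on $(N,g_N)$}.
\end{equation}

On $\R^4$ we have $\|\xi\|_4 + \|\nabla\xi\|_2 \le C\|\cD\xi\|_2$. This persists far out on the end of $N$, where the first order and zeroth order coefficients of $\cD$ differ from the Euclidean ones by terms small in $L^\infty$ and $L^4$ respectively. So (\ref{equ:N}) holds if we add to its right side the $L^2$-norm of $\xi$ on a fixed compact set. If (\ref{equ:N}) itself fails, take $\xi_j$ with $\|\xi_j\|_4 = 1$ and $\|\cD\xi_j\|_2 \to 0$. A subsequence then converges in $L^2_{loc}$ to a non-zero $\xi = (a,\phi) \in L^4$ with $\cD\xi = 0$. Moreover $da = 0$, because $\|da_j\|_2^2 = 2\|d^+a_j\|_2^2$.

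Interior estimates on annuli give $|\xi| = o(|x|^{-1})$ at infinity. Since $\scal \ge 0$, the function $|\phi|^2$ is subharmonic, so $\phi = 0$. Since $N$ is simply-connected, $a = dv$ with $v$ harmonic. The oscillation of $v$ on the sphere $|x| = r$ tends to $0$ as $r \to \infty$, so $v$ is constant by the maximum principle. Hence $\xi = 0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lim}
Let $\ep_j \to 0$ and let $(\xi_j,t_j) \in L^2_1(X_{\ep_j}) \oplus \R$. Suppose that $\xi_j$ is bounded in $L^4$ and that $y_j = \cD\xi_j - t_j\omega^+$ is bounded in $L^2$.
\begin{itemize}
\item[(1)] A subsequence of $\xi_j$ converges in $L^2$ to some $\xi \in L^4(Y)$.
\item[(2)] If along it $y_j \to y$ in $L^2$, then $\cD\xi = y$ on $Y$. If moreover $\xi$ is smooth, then $\xi_j \to \xi$ in $L^4$ and $t_j \to 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Elliptic estimates and Rellich's lemma give convergence on compact subsets of $Y \setminus \{p\}$. For $r \ge \ep_j$ the region $K \cup \{|x| \le r\}$ has volume $O(r^4)$, so the $L^2$-norm of $\xi_j$ on it is $O(r)$. This proves (1). In (2), $\cD\xi = y$ holds away from $p$, and it holds weakly across $p$ because $\xi \in L^4$ and $\|d\beta_\ep\|_{4/3} \to 0$. Finally, apply Lemma \ref{lem:est} to $(\xi_j - \beta_{\ep_j}\xi, \, t_j)$ and use (\ref{equ:cut}).
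\end{proof}

\subsection{Counting the solutions}

\begin{proposition}\label{prop:count}
For small $\ep$, every solution of (\ref{equ:sw}) with $|t| \le 1$ has $|t| < 1$, is irreducible and is transversely cut out as a solution along the path $h_t$. Up to gauge, these solutions are in bijection with the solutions on $Y$.
\end{proposition}
\begin{proof}
\emph{Solutions converge.} Let $(\xi_j,t_j)$ be solutions with $\ep_j \to 0$ and $|t_j| \le 1$. By (\ref{equ:max}) and the choice of $\omega$, the spinors $\phi_j$ are uniformly bounded. So $d^+a_j - t_j\omega^+$ is bounded in $L^2$. If $\|a_j\|_4$ were unbounded, Lemma \ref{lem:lim} applied to $((a_j,0),t_j)/\|a_j\|_4$ would give a non-zero harmonic $1$-form on $Y$. Thus $\xi_j$ is bounded in $L^4$, and a subsequence converges in $L^2$ to some $\xi \in L^4(Y)$. Since $\phi_j$ is uniformly bounded, $Q(\xi_j) \to Q(\xi)$ in $L^2$. By Lemma \ref{lem:lim}, $\xi$ is a solution on $Y$, $\xi_j \to \xi$ in $L^4$ and $t_j \to 0$.

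\emph{Each limit occurs exactly once.} Let $\xi^0 = (a^0,\phi^0)$ be a solution on $Y$. To fix the constant gauge transformations, replace $d^*a$ in (\ref{equ:sw}) by $d^*a + \ell(\phi)$, where $\ell(\phi)$ is the constant function $\operatorname{Im}\int \langle \phi, \beta_\ep\phi^0 \rangle$. As $d^*a$ has mean zero, this just imposes the extra condition $\ell(\phi) = 0$. With $\xi = \beta_\ep\xi^0 + \zeta$, the equation becomes
\begin{equation}\label{equ:ift}
E_\ep + \cL_\ep(\zeta,t) + Q(\zeta) = 0, \qquad \cL_\ep(\zeta,t) = \cD\zeta - t\omega^+ + B_\ep\zeta .
\end{equation}
Here $\|E_\ep\|_2 \to 0$ by (\ref{equ:cut}), and $B_\ep$ is the sum of $\ell$ and the derivative of $Q$ at $\beta_\ep\xi^0$. Let $B$ be the corresponding operator on $Y$, defined using $\xi^0$. Since $\xi^0$ is irreducible and transverse, $\cD + B$ is injective on $Y$. We claim that
\begin{equation}\label{equ:inv}
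\|\zeta\|_4 + |t| \le C\|\cL_\ep(\zeta,t)\|_2 \quad \text{for all small $\ep$}.
\end{equation}
Otherwise there is a sequence with $\ep_j \to 0$, $\|\zeta_j\|_4 + |t_j| = 1$ and $\cL_{\ep_j}(\zeta_j,t_j) \to 0$ in $L^2$. The $B_\ep$ are uniformly bounded on $L^2$, so by Lemma \ref{lem:lim} a subsequence has an $L^2$-limit $\zeta$. Then $B_{\ep_j}\zeta_j \to B\zeta$ in $L^2$, so $(\cD + B)\zeta = 0$ and $\zeta = 0$. The same lemma gives $\|\zeta_j\|_4 + |t_j| \to 0$, a contradiction.

The operator $\cD$ has index $-1$ on $X$, so $\cL_\ep : L^2_1 \oplus \R \to L^2$ has index $0$. By (\ref{equ:inv}) it is invertible. We also have
\[
\|Q(\zeta) - Q(\zeta')\|_2 \le C(\|\zeta\|_4 + \|\zeta'\|_4)\|\zeta - \zeta'\|_4 .
\]
Hence, for small $\ep$, the map $(\zeta,t) \mapsto -\cL_\ep^{-1}(E_\ep + Q(\zeta))$ is a contraction of a ball in $L^4 \oplus \R$ whose radius does not depend on $\ep$. So (\ref{equ:ift}) has exactly one solution in this ball, and its norm is $O(\|E_\ep\|_2)$. This solution is irreducible and has $|t|<1$. It is transverse because, by (\ref{equ:inv}), the linearisation there is still invertible.

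Do this for one $\xi^0$ in each gauge orbit on $Y$. Distinct orbits are a positive $L^4$-distance apart, so the resulting solutions are inequivalent. Suppose there were further solutions for a sequence $\ep_j \to 0$. By the first step, after passing to a subsequence and applying a constant gauge transformation, they would converge to one of the $\xi^0$, with $t_j \to 0$. Constant gauge transformations tending to $1$ then arrange $\ell(\phi_j) = 0$, which contradicts uniqueness in the ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refl}]
By Proposition \ref{prop:count}, $h_{\pm 1}$ are regular for $c$ and
\[
SW_c(h_{-1},h_1) = SW(Y,c) \pmod 2 .
\]
It remains to join $fh_{-1}$ to $h_1$ through regular parameters.

For $\theta \in [0,1]$, let $X_\ep^\theta$ and $h_t^\theta$ be defined like $X_\ep$ and $h_t$, but with $K$ attached along $x \mapsto \ep R_\theta x$. This only rotates the Euclidean coordinates on $Y$. None of the estimates above depends on that choice, which may even vary along the sequences considered. So for small $\ep$, $h^\theta_{-1}$ is regular for every $\theta$.

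Define $G_\theta : X_\ep \to X_\ep^\theta$ to be $x \mapsto R_{\theta\chi(x)}x$ on $\ep \le |x| \le 3$ and the identity elsewhere. Define $I : X_\ep^1 \to X_\ep$ to be $\rho$ on $K$ and the identity elsewhere. Then $f = I G_1$. Since $\rho$ is an isometry and $\rho^*\omega = -\omega$, we have $Ih^1_{-1} = h_1$. Thus $\theta \mapsto fG_\theta^{-1}h^\theta_{-1}$ is a path of regular parameters from $fh_{-1}$ to $h_1$. Therefore
\[
SW_c(f) = SW_c(h_{-1},fh_{-1}) = SW_c(h_{-1},h_1) = SW(Y,c) \pmod 2 . \qedhere
\]
\end{proof}

\end{document}
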